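# Loss of memory of large hidden Markov models and the Shannon threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the exponential rate at which the filter of a large, sparse, randomly chosen hidden Markov model forgets its initial condition. The model is drawn once and then kept fixed in time. For symmetric channels with smooth output, such as binary labels in Gaussian noise, the gap between the first two Lyapunov exponents converges to an explicit limit as the number of states grows, at every noise level. The limit vanishes exactly when the information carried by one observation equals the entropy rate of the hidden chain. At this threshold the memory of the filter diverges, although the spectral gap of the chain stays bounded away from zero. For finite output alphabets we prove that the filter forgets at least at the rate given by the same formula.

## 1. Introduction

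Let $(X_t)$ be a Markov chain with $k$ states, seen only through noisy observations $(Z_t)$. The filter is the conditional law of the current state given the past observations. It is obtained by normalizing a product of random nonnegative matrices. Atar and Zeitouni (1997) bounded its rate of forgetting in terms of the gap $\lambda_1-\lambda_2$ between the two leading Lyapunov exponents of this product. Collet and Leonardi (2014) proved, under positivity and rank assumptions, that the bound is attained.

This reduces the question of how fast the filter forgets to the computation of the gap, and few computations are available. There is an exact formula for two-state chains in white noise [Chigansky (2006a)]. There are also asymptotic results for extreme noise levels and for slow switching [Atar and Zeitouni (1997), Chigansky (2006b), Collet and Leonardi (2014)]. In applications the gap is estimated by simulation [Ye, Ma and Qian (2017)]. The classical bounds use the smallest entry of a power of the transition matrix, and they degenerate when the chain is large and sparse.

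Here we determine the gap for a typical large sparse model. Each state has $d$ random successors, random transition probabilities and a random label, and the labels are observed through a fixed channel. We prove that, as $k\to\infty$,
$$
\lambda_1-\lambda_2\ \longrightarrow\ (I-H)^+-\min_{0<s\le2}\frac{\varphi(s)}{s}.
$$
Here $H$ is the entropy of one transition, $I$ is the mutual information of the channel, and $\varphi$ is an explicit function of one transition and one observation. The limit is positive for $I\neq H$ and zero for $I=H$. In particular, improving the observations can make the memory of the filter arbitrarily long. One inequality in this formula holds for all positive symmetric channels with integrable log-likelihood. The other requires a smooth output, and we do not prove it for finite output alphabets.

Without observations, the problem is that of the second eigenvalue of a sparse random matrix. Upper bounds in the tradition of Friedman (2008) were obtained for directed models by Bordenave, Qiu and Zhang (2020) and Coste (2021). Lower bounds were obtained by Coste and Zhu (2026) and Bordenave and Zhu (2026). Our products involve noncommuting matrices built on one graph, and their order is generated by a walk on that same graph.

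A minimum over $0<s\le 2$ appears in the work of Cook and Derrida (1990) on products of independent sparse signed matrices. It also appears in that of Derrida, Evans and Speer (1993) on polymers with random phases on a tree. Kim and Lamacraft (2024) identified a threshold for recovering a hidden walk on a tree. Rebeschini and van Handel (2015) found a different phase transition for filter stability, caused by a symmetry of an infinite-dimensional model.

Our upper bound borrows two ideas: the removal of tangles, from Friedman (2008) and Bordenave (2020), and the truncation of path weights, from the theory of directed polymers. The lower bound rests on an inequality between Lyapunov exponents and traces of finite products (Proposition 3.6). Its proof uses extremal norms of the kind considered by Morris (2016).

Section 2 describes the model and states the results, which are proved in Section 3. Section 4 treats binary labels.

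## 2. Definitions and main results

Fix integers $d,\ell\ge2$ and a random probability vector $W=(W_1,\dots,W_d)$. Let $\mathscr A=\{1,\dots,k\}$. To each $x\in\mathscr A$ we attach, all independently,

- successors $\sigma_1(x),\dots,\sigma_d(x)$, uniform in $\mathscr A$;
- a copy $W(x)$ of $W$;
- a label $a(x)$, uniform in $\mathbb Z/\ell\mathbb Z$.

We call this collection the *environment* and denote it by $\omega$. Given $\omega$, the chain $(X_t)$ chooses an index $J_t$ with law $W(X_t)$ and moves to $\sigma_{J_t}(X_t)$. Its transition matrix is
$$
P(x,y)=\sum_{j=1}^dW_j(x)\mathbf 1\{\sigma_j(x)=y\}.
$$
Given the chain, the observations are independent, and $Z_t$ has density $q(\cdot|a(X_t))$ with respect to a measure on a space $\mathscr B$. The channel $q$ does not depend on $k$. Let $Q$ be the law with density $\bar q=\ell^{-1}\sum_aq(\cdot|a)$, and put
$$
L(z,a)=q(z|a)/\bar q(z).
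$$
The average of $L(z,a)$ over $a$ is one, so $L\le\ell$.

We use the following hypotheses.

**(H1)** $W$ has a log-concave density on the simplex. There are constants with $0<w_-\le W_j\le w_+$ for all $j$, and $w_+^2\le\mathbb E\sum_jW_j^2$.

**(H2)** $L>0$ and $\mathbb E_Q|\log L(Z,a)|<\infty$. The law under $Q$ of the vector $(L(Z,a))_a$ is invariant under cyclic shifts of the labels.

**(H3)** $L(z,a)=\psi_a(u(z))$, where $u:\mathscr B\to[0,1]$, the variable $u(Z)$ has a bounded Lebesgue density under $Q$, and each $\psi_a$ is real analytic in a neighborhood of $[0,1]$.

The last inequality in (H1) holds whenever $w_+\le d^{-1/2}$. It keeps short cycles from dominating the second exponent.

Let $D_t$ be the diagonal matrix with entries $L(Z_t,a(x))$, and let
$$
M_n=D_0P\,D_1P\cdots D_{n-1}P.
$$
Row $x$ of $M_n$, normalized to have sum one, is the filter
$$
\nu^{[n]}_x=\mathbb P(X_n\in\cdot\mid \omega,\,X_0=x,\,Z_0,\dots,Z_{n-1}).
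$$

We write *whp* for "with probability tending to one as $k\to\infty$". By Corollary 3.3 below, $P$ has whp a single recurrent class, which is aperiodic, and hence a unique invariant law $\pi$. For such $\omega$, let $\lambda_1\ge\lambda_2\ge\cdots\ge-\infty$ be the Lyapunov exponents of $M_n$, repeated with multiplicity. By the subadditive ergodic theorem, almost surely,
$$
\lambda_1+\dots+\lambda_r=\lim_n\frac1n\log\|{\wedge^r}M_n\|=\inf_n\frac1n\mathbb E_\pi\log\|{\wedge^r}M_n\|. \tag{2.1}
$$
The infimum is also a limit. Throughout, norms are Hilbert–Schmidt norms. The subscripts $\pi$ and $x$ indicate the initial law of the chain, with $\omega$ fixed. Collet and Leonardi (2014) use $q$ in place of $L$, which multiplies $M_n$ by a scalar and does not affect the gaps.

Define
$$
H=-\mathbb E\sum_jW_j\log W_j,\qquad I=\mathbb E_Q\frac1\ell\sum_aL(Z,a)\log L(Z,a).
$$
For $s>0$ let
$$
\mu_s=\mathbb E\sum_jW_j^s,\qquad G_s(z)=\frac1\ell\sum_aL(z,a)^s,\qquad \Lambda(s)=\mathbb E_Q\log G_s(Z),
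$$
and set
$$
\varphi(s)=\log\mu_s+\Lambda(s),\qquad F=\min_{0<s\le2}\frac{\varphi(s)}s .
$$

**Theorem 2.1.** *Under (H1)–(H2), $\lambda_1\to(I-H)^+$ in probability as $k\to\infty$. Moreover, for every $\varepsilon>0$, we have $\lambda_2\le F+\varepsilon$ whp.*

**Theorem 2.2.** *Under (H1)–(H3), for every fixed $j\ge2$, $\lambda_j\to F$ in probability as $k\to\infty$.*

For the filter these results take the following form.

**Corollary 2.3.** *Under (H1)–(H2), whp the limit*
$$
\gamma_k=-\lim_{n\to\infty}\frac1n\log\max_{x,x'}\operatorname{TV}\big(\nu_x^{[n]},\nu_{x'}^{[n]}\big)
$$
*exists $\mathbb P_\pi$-almost surely and equals $\lambda_1-\lambda_2$. Put*
$$
\gamma=(I-H)^+-F.
$$
*Then $\gamma\ge0$, with equality if and only if $I=H$. For every $\varepsilon>0$ we have $\gamma_k\ge\gamma-\varepsilon$ whp. If (H3) also holds, then $\gamma_k\to\gamma$ in probability.*

*Remark.* Time tends to infinity before $k$ does. The chain therefore returns infinitely often to each recurrent state, and $\gamma_k$ is the true asymptotic rate of one fixed finite model.

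## 3. Proofs

We first record some elementary facts. The function $\varphi$ is smooth and strictly convex, with $\varphi(0+)=\log d$, $\varphi(1)=0$ and $\varphi'(1)=I-H$. Put
$$
\kappa(s)=\varphi(s)-s\varphi'(s).
$$
This function is strictly decreasing, $\kappa(1)=H-I$, and the derivative of $\varphi(s)/s$ is $-\kappa(s)/s^2$. The minimum defining $F$ is therefore attained at a unique point $s_*$, and:

- $s_*>1$ if and only if $I<H$;
- $F\le0$, with equality if and only if $I=H$;
- $\kappa>0$ on $(0,s_*)$, and $\kappa(s_*)=0$ unless $s_*=2$.

Whether or not $s_*=2$, we get
$$
F=\varphi'(s_*)+\tfrac12\kappa(s_*). \tag{3.1}
$$

For $s\le2$, hypothesis (H1) gives $\mu_s\ge w_+^{s-2}\mu_2\ge w_+^s$. Hence
$$
w_+^s\le\mu_s,\qquad \mu_v\le w_+^{v-s}\mu_s\le\mu_s^{v/s}\quad(v\ge s). \tag{3.2}
$$
Also $\ell^{-1}\le G_s\le\ell^2$, and the symmetry in (H2) gives
$$
\mathbb E_Q\big[L(Z,a)^s/G_s(Z)\big]=1\quad\text{for every }a. \tag{3.3}
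$$

### Counting paths

Until the end of the proof of Theorem 2.1, $n=C\log k+O(1)$ for a constant $C$. Implicit constants may depend on $C$ and on the other fixed parameters, but not on $k$.

A *path* of length $m$ is any sequence $\alpha=(x_0,j_0,x_1,\dots,j_{m-1},x_m)$ of states and indices. Its *step* $(x_t,j_t,x_{t+1})$ leaves $x_t$ through the *slot* $(x_t,j_t)$. The step is *open* if $\sigma_{j_t}(x_t)=x_{t+1}$, and a path is open if all its steps are. Put
$$
W(\alpha)=\prod_{t<m}W_{j_t}(x_t),\qquad w(\alpha)=W(\alpha)\prod_{t<m}L(Z_t,a(x_t))\le\ell^m,
$$
with the observations shifted if the path starts at another time. Then $M_m(x,y)$ is the sum of $w(\alpha)$ over the open paths from $x$ to $y$.

A *system* is an ordered list of at most three paths, of total length at most $4n$, in which some steps are designated as *jumps*. Put
$$
Y=k^{-\#\text{paths}-\#\text{jumps}}\;\mathbf 1\{\text{all steps other than jumps are open}\}.
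$$
We ignore systems for which $Y$ vanishes identically.

Read a system in order. A step is a *repeat* if it is not a jump and its slot was used by an earlier step that is not a jump. A *collision* is either an initial state already seen, or a step that is not a repeat and ends at a state already seen. The *shape* of a system is its class under permutations of $\mathscr A$.

Suppose there are $V$ distinct states and $h$ collisions. The number of paths plus the number of steps that are not repeats equals $V+h$. Thus $\mathbb EY=k^{-V-h}$, and
$$
\sum_{\text{systems of a given shape}}\mathbb EY\le k^{-h}. \tag{3.4}
$$
Let $\mathrm{out}(x)$ and $\mathrm{in}(x)$ count the distinct steps leaving and entering $x$. There are at most $V+h-\#\text{paths}$ distinct steps. At least $V-\#\text{paths}$ states are left, and at least as many are entered. Hence
$$
\sum_x(\mathrm{out}(x)-1)^+\le h,\qquad \sum_x(\mathrm{in}(x)-1)^+\le h. \tag{3.5}
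$$

A shape is determined by the lengths, the indices, the jumps, and the positions and targets of the collisions. The number of shapes with $h$ collisions is therefore at most $n^{O(1)}(2d)^{4n}(4n+3)^{2h}$. By (3.4), for any constant $B$ there is a constant $h_0$ such that
$$
\sum_{\text{systems with more than }h_0\text{ collisions}}\mathbb EY\le e^{-Bn}. \tag{3.6}
$$
We fix $B$ so large that these systems are negligible in all the estimates below. This is possible because weights are at most $e^{O(n)}$, while the bounds we seek are at least $e^{-O(n)}$.

A step of a system is *regular* in either of two cases:

1. it is the first departure from its starting state, and it ends at a new state;
2. it is identical to the most recent departure from the same state.

This notion does not involve the jumps or the environment. Let $g=\lfloor\frac15\log_dk\rfloor$. Let $\mathcal T$ be the event that no state has two different slots which both begin open closed paths of length at most $g$.

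**Lemma 3.1.** *The event $\mathcal T$ holds whp. There is a constant $N_0$ with the following properties, where a path is called* tame *if, on its own, it has at most $N_0$ irregular steps.*

*(i) On $\mathcal T$, a one-path system with $Y\ne0$ and at most $h_0$ collisions is tame.*

*(ii) A system of tame paths with at most $h_0$ collisions has $O(1)$ irregular steps.*

*Proof.* If $x$ violates the condition defining $\mathcal T$, the forward exploration from $x$ to depth $g$ hits an already discovered state at least twice. This has probability at most $(d^{2g+2}/k)^2=o(1/k)$. A union bound over $x$ proves the first assertion.

(i) An irregular first departure is a collision. All other irregular steps leave states with $\mathrm{out}(x)\ge2$, and there are at most $h_0$ such states by (3.5). Fix one of them, $x$, and cut the path at its visits to $x$.

An excursion from $x$ to $x$ that contains a jump also contains a collision. Indeed, either the jump is a collision, or it reaches a new state, and the path then keeps visiting new states until the next collision. So all but $h_0+4n/g$ excursions are open and have length at most $g$. On $\mathcal T$ these begin with the same step. The departure from $x$ therefore changes at most $2(h_0+4n/g+1)=O(1)$ times.

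(ii) Consider a step that is regular in its own path but irregular in the system. It must be that path's first departure from its starting state $x$. Then either it is a collision or $\mathrm{out}(x)\ge2$. By (3.5) there are at most $4h_0$ such steps. ∎

The *skeleton* of a system records the lengths of its paths and the positions and indices of its irregular steps. For each endpoint of an irregular step, and for each initial state, it also records whether the state is new and, if not, where it first appeared. The systems in Lemma 3.1(ii) have $n^{O(1)}$ possible skeletons.

A skeleton determines which positions carry equal states. Given the jumps, the shape is then determined by one index for each regular first departure. All departures from a state use that index, except at the $O(1)$ states from which an irregular step leaves.

Fix such a skeleton and $0<s\le2$. Let $m'$ be the total length, and let $v_1$ be the number of states that are left exactly once. Then
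$$
\sum_{\text{indices}}\mathbb E\prod_\alpha W(\alpha)^s\le O(1)\,\mu_s^{m'},\qquad
\sum_{\text{indices}}\mathbb E\prod_\alpha W(\alpha)^{s/2}\le O(1)\,d^{v_1}\mu_s^{m'/2}. \tag{3.7}
$$
To see this, factor over the states and write $\theta$ for $s$ or $s/2$. A state left $v$ times, always with the same freely chosen index, contributes $\mu_{\theta v}$. By (3.2) this is at most $\mu_s^{\theta v/s}$ when $\theta v\ge s$. Every remaining state contributes at most $dw_+^{\theta v}\le d\mu_s^{\theta v/s}$.

### The upper bound

Let $\mathbb Q$ be the law under which the $Z_t$ are independent with law $Q$, and independent of $\omega$.

**Proposition 3.2.** *Assume (H1)–(H2) and $I<H$. Let $R$ be an integer with $\eta:=2e^{RF}<1$, and let $n=bR$. Then $k^{-1}\vec1^{\,T}M_n\vec1\to1$ in $\mathbb Q$-probability, and whp under $\mathbb Q$,*
$$
\|{\wedge^2}M_n\|\le k^{21}(3\eta)^b .
$$

*Proof.* Put $s=s_*\in(1,2]$, so that $\varphi(s)=sF$. Let $\Pi=k^{-1}\vec1\,\vec1^{\,T}$, and let $B_i$ be the product of the matrices $D_tP$ over $iR\le t<(i+1)R$. For $0\le i<i'\le b$ define
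$$
\widetilde M_{i,i'}=B_i(\mathrm{Id}-\Pi)B_{i+1}\cdots(\mathrm{Id}-\Pi)B_{i'-1},\qquad K(i,i')=k^{-1}\vec1^{\,T}\widetilde M_{i,i'}\vec1 .
$$
Let $\mathcal Z$ be the event that
$$
\sum_{t\in T}\log G_s(Z_t)\le|T|\Lambda(s)+n^{2/3}\quad\text{for every interval }T\subset[0,n).
$$
It holds whp by Hoeffding's inequality.

*Step 1: centered products.* We claim that there is $c>0$ such that, for all $E,E'\subset\mathscr A$ and $i'-i\ge2$,
$$
\mathbb E_{\mathbb Q}\Big[\big|k^{-1}\vec1_E^{\,T}\widetilde M_{i,i'}\vec1_{E'}\big|;\ \mathcal T\cap\mathcal Z\Big]\le k^{-2c}\eta^{i'-i}. \tag{3.8}
$$
Put $m=(i'-i)R$. Since $P\Pi=\Pi$,
$$
\big(P(\mathrm{Id}-\Pi)\big)(x,y)=\sum_jW_j(x)\big(\mathbf 1\{\sigma_j(x)=y\}-1/k\big).
$$
Call *centered* the last step of each block other than the final block. The quantity inside the absolute value in (3.8) equals
$$
\sum_\alpha w(\alpha)\sum_S(-1)^{|S|}Y_{\alpha,S}.
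$$
Here $\alpha$ ranges over all paths of length $m$ from $E$ to $E'$, and the set of jumps $S$ ranges over the subsets of the centered steps. Put $\theta=k^{1/2}e^{mF}$. We split the paths into three classes.

*Paths that are not tame.* On $\mathcal T$ they contribute only through systems with more than $h_0$ collisions. They are negligible by (3.6).

*Tame paths with $w(\alpha)>\theta$.* For these, $w\le\theta^{1-s}w^s$. Whatever the labels, (3.3) gives
$$
\mathbb E_{\mathbb Q}\Big[\mathbf 1_{\mathcal Z}\prod_tL(Z_t,a(x_t))^s\,\Big|\,\omega\Big]\le k^{o(1)}e^{m\Lambda(s)}. \tag{3.9}
$$
Sum over jump sets and skeletons, using (3.4) and (3.7). The expected absolute contribution on $\mathcal Z$ is at most
$$
\theta^{1-s}\,2^{i'-i}k^{o(1)}e^{m\varphi(s)}=k^{-(s-1)/2+o(1)}\eta^{i'-i}.
$$

*Tame paths with $w(\alpha)\le\theta$.* This class does not depend on the successors $\sigma$. Square its contribution and first average over $\sigma$. A pair $(\alpha,\alpha')$ contributes zero unless the slot of every centered step occurs at least twice in the pair.

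Consider a remaining pair, with any choice of jumps that gives at most $h_0$ collisions. Some state occurs twice, so there is at least one collision. We also have $v_1=O(1)$. To see this, start from a state left exactly once and follow its path. Within $R$ steps we reach either the end of the path or a state left at least twice. In the second case, let $y$ be the first such state. The step by which we enter $y$ occurs only once in the pair, while $y$ occurs at another position. So either $y$ is an initial state or $\mathrm{in}(y)\ge2$. By (3.5), only $O(1)$ distinct steps enter such states.

Now use $w(\alpha)w(\alpha')\le\theta^{2-s}\big(w(\alpha)w(\alpha')\big)^{s/2}$. By the Cauchy–Schwarz inequality, the bound (3.9) also holds for the likelihood factors of this product. By (3.4) and (3.7), the second moment on $\mathcal Z$ is at most
$$
\theta^{2-s}\,4^{i'-i}k^{-1+o(1)}e^{m\varphi(s)}=k^{-s/2+o(1)}\eta^{2(i'-i)}.
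$$
This proves (3.8).

*Step 2: simultaneous bounds.* The variable $K(i,i+1)$ has mean one. In its second moment, systems without collisions contribute at most one, and the others contribute $O(1/k)$. Its variance is therefore $O(1/k)$. By (3.8), Markov's inequality and a union bound, whp we have for all indices
$$
\begin{gathered}
|K(i,i+1)-1|\le k^{-1/3},\qquad |\widetilde M_{i,i'}(x,y)|\le k^4\eta^{i'-i},\\
|K(i,i')|\le k^{-c}\eta^{i'-i}\quad\text{if }i'-i\ge2 .
\end{gathered}\tag{3.10}
$$
For $i'=i+1$ the bound on entries is immediate, since they are at most $\ell^R$.

*Step 3: the full product.* Insert $\mathrm{Id}=(\mathrm{Id}-\Pi)+\Pi$ between consecutive blocks. This gives
$$
M_n(x,y)=\widetilde M_{0,b}(x,y)+\sum(\widetilde M_{0,i_1}\vec1)_x\,K(i_1,i_2)\cdots K(i_{v-1},i_v)\,k^{-1}(\vec1^{\,T}\widetilde M_{i_v,b})_y , \tag{3.11}
$$
where the sum is over nonempty sets $\{i_1<\dots<i_v\}\subset\{1,\dots,b-1\}$. Summing over $x,y$ and using (3.10), we obtain
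$$
k^{-1}\vec1^{\,T}M_n\vec1=\prod_{i<b}K(i,i+1)+O\Big(\sum_{v\ge1}(b^2k^{-c})^v\Big)=1+o(1).
$$

Formula (3.11) expresses $M_n(x,y)$ as a sum over routes in an acyclic network with intermediate nodes $1,\dots,b-1$. By (3.10), a route through $v$ nodes has weight at most $2k^9\eta^{b-1-v}$ in absolute value.

In a $2\times2$ minor, the pairs of routes with a common node cancel, by exchanging their tails at the first common node. This is the Lindström–Gessel–Viennot argument. At most $2\cdot3^b$ pairs remain, and each uses at most $b-1$ nodes in total. Every minor is therefore at most $8k^{18}3^b\eta^{b-1}\le k^{19}(3\eta)^b$ in absolute value. There are fewer than $k^4$ minors, which gives the bound on the norm. ∎

**Corollary 3.3.** *Under (H1) there is $\tau=O(\log k)$ such that, whp, any two rows of $P^\tau$ are at $\ell^1$-distance at most $k^{-8}$.*

*Proof.* Apply Proposition 3.2 with $L\equiv1$, for which $I=0<H$. Choose $R$ and then $C$ so that all $2\times2$ minors of $P^n$ are at most $k^{-10}$ in absolute value. For probability vectors $v,v'$ we have
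$$
v_y-v'_y=\sum_{y'}(v_yv'_{y'}-v_{y'}v'_y). \tag{3.12}
$$
The result follows with $\tau=n$. ∎

On this event $P$ has a single recurrent class, which is aperiodic. For $t\ge\tau$, every row of $P^t$ is within $k^{-8}$ of $\pi$ in $\ell^1$.

Let $\mathbb P^*$ be the joint law of the environment and the hidden Markov process started at time $-n$ from a uniform state. The path $X_{-n},\dots,X_n$ has distinct states with probability $1-O(n^2/k)$. Condition on these distinct states. The variables
$$
\xi_t=\big(W(X_t),J_t,a(X_t),Z_t\big),\qquad -n\le t<n,
$$
are then independent and identically distributed. The label is uniform, $Z_t$ has marginal law $Q$, and
$$
\mathbb E\log W_{J_t}(X_t)=-H,\qquad \mathbb E\log L(Z_t,a(X_t))=I. \tag{3.13}
$$
Given also the $\xi_t$, we have $\sigma_{J_t}(X_t)=X_{t+1}$. All other variables of the environment keep their original independent laws.

**Proposition 3.4.** *Assume (H1)–(H2) and $I\ge H$. For every $\varepsilon>0$, whp under $\mathbb P^*$,*
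$$
\|M_n\|\le k^{4/s_*}e^{n(I-H+\varepsilon)},\qquad\|{\wedge^2}M_n\|\le k^{4/s_*}e^{n(I-H+F+2\varepsilon)} .
$$

*Proof.* Put $s=s_*\le1$ and condition as above. By the Cauchy–Binet formula,
$$
\|{\wedge^2}M_n\|\le\sum w(\alpha)w(\alpha'),
$$
where the sum is over open pairs of length $n$ with $x_t\ne x'_t$ for every $t$.

In this sum we replace $L$ by $\max(L,\delta)$. The sum increases, and (3.3) remains true for the modified likelihood. Choose the constant $\delta>0$ so small that the second expectation in (3.13), and $\Lambda(s)/s$, increase by at most $\varepsilon$. All logarithms below are now bounded.

Regard the true path, followed by $\alpha$ and $\alpha'$, as a system without jumps. Given the true path, the expected number of open pairs with a given shape is at most $k^{2-h}$. As in (3.6), we may discard shapes with more than $h_0$ collisions.

Without jumps, the number of collisions of a single path is the cycle rank of its graph. This is at most the cycle rank of the graph of the system, which is at most $h$. So on $\mathcal T$ all remaining paths are tame, and only $n^{O(1)}$ skeletons occur.

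Whp no state of the true path lies on an open closed path of length at most $g$. Indeed, exploring from its unused slots to depth $g$ leads back to it with probability $O(n^2d^g/k)$. We may therefore keep only the skeletons in which each state of the true path is left $O(1)$ times.

Fix such a skeleton. A step of $\alpha$ or $\alpha'$ at time $t$ is *aligned* if it leaves $X_t$. Let $n_1$ be the number of aligned steps and $n_2=2n-n_1$ the number of other steps. Since the two paths never meet, $n_1\le n$. Define $\Psi$ as the sum of the following terms:

- $s\log\big(W_{J_t}(X_t)L(Z_t,a(X_t))\big)$, for each aligned step at time $t$;
- $s\log L(Z_t,a(X_{t'}))$, for each step at time $t$ that leaves $X_{t'}$, where $t'\ne t$ and $-n\le t'<n$;
- $\log\big(\ell^{-1}\sum_a\prod_{t\in T_x}L(Z_t,a)^s\big)$, for each other state $x$, where $T_x$ is the set of times at which $\alpha$ or $\alpha'$ leaves $x$.

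The times in $T_x$ occur without repetition, again because the paths never meet. Only $O(1)$ aligned steps use an index different from $J_t$, and each changes the weight by a bounded factor. Treating the transition weights of the other steps as in (3.7), we get
$$
\mathbb E\Big[\sum_{\text{pairs with this skeleton}}\big(w(\alpha)w(\alpha')\big)^s\,\Big|\,(\xi_t)\Big]\le O(k^2)\,\mu_s^{n_2}e^{\Psi}. \tag{3.14}
$$

We estimate $\mathbb E\Psi$ term by term. For the first kind we use (3.13). For the second kind the label is uniform and independent of $Z_t$, and we use Jensen's inequality. For the third kind we factor out $\prod_{t\in T_x}G_s(Z_t)$, and use Jensen's inequality and (3.3). The result is
$$
\mathbb E\Psi\le s(I-H)n_1+\Lambda(s)n_2+2s\varepsilon n .
$$
Changing one $\xi_t$ changes $\Psi$ by $O(1)$. By McDiarmid's inequality, $\Psi\le\mathbb E\Psi+n^{2/3}$ outside an event of probability $e^{-cn^{1/3}}$. Whp this holds for all skeletons at once.

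Since $F\le0\le I-H$ and $n_1\le n$, the right side of (3.14) is then at most
$$
k^{2+o(1)}e^{sn(I-H+F+2\varepsilon)}.
$$
Sum over skeletons, apply Markov's inequality, and use $(\sum y_i)^s\le\sum y_i^s$. This proves the second bound. The first follows from the same argument with one path, for which $n_1+n_2=n$. ∎

*Proof of Theorem 2.1.* Suppose first that $I<H$. The density under $\mathbb P^*$ of $(\omega,Z_{-n},\dots,Z_{n-1})$, relative to $\mathbb Q$, is a time shift of $k^{-1}\vec1^{\,T}M_{2n}\vec1$. It tends to one in probability, so the total variation distance between the two laws tends to zero. The conclusions of Proposition 3.2 thus hold under $\mathbb P^*$. In particular $\|M_n\|\le2k$ whp. If $I\ge H$ we use Proposition 3.4 instead.

Given $\varepsilon>0$, choose $R$ and then $C$ large, with $n\ge\tau$. In both cases we have, whp under $\mathbb P^*$,
$$
\tfrac1n\log\|M_n\|\le(I-H)^++\varepsilon,\qquad \tfrac1n\log\|{\wedge^2}M_n\|\le(I-H)^++F+\varepsilon .
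$$
By Corollary 3.3 the same holds when $X_0$ has law $\pi$. Both left sides are always bounded above by a constant. Taking expectations given $\omega$ in (2.1), we obtain whp
$$
\lambda_1\le(I-H)^++2\varepsilon,\qquad\lambda_1+\lambda_2\le(I-H)^++F+2\varepsilon .
$$

It remains to bound $\lambda_1$ from below. For every $m$, the quantity $\mathbb E_\pi\log(\pi M_m\vec1)$ is a relative entropy, so $\lambda_1\ge0$. Keeping only the true path in $M_m(X_0,X_m)$ gives
$$
\lambda_1\ge I+\mathbb E_\pi\log W_{J_0}(X_0).
$$
Here we used that, by symmetry, $\mathbb E[\log L(Z,a)\mid a]=I$ for each label.

By (3.13), the bounded variable $n^{-1}\sum_{0\le t<n}\log W_{J_t}(X_t)$ tends to $-H$ in $\mathbb P^*$-probability. By Corollary 3.3, $\mathbb E_\pi\log W_{J_0}(X_0)$ therefore tends to $-H$ in probability. Thus $\lambda_1\ge(I-H)^+-\varepsilon$ whp, and both assertions follow. ∎

### The lower bound

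Fix $r\ge2$, and write $A_n=\wedge^rM_n$ and $\Sigma_r=\lambda_1+\dots+\lambda_r$. From now on $n$ is arbitrary. The positive constants $c$ and $K$ may change from line to line and do not depend on $k$.

**Lemma 3.5.** *Assume (H3). Let $\Phi$ be a polynomial of degree at most $2r$ in the functions $\psi_a$, not identically zero on $[0,1]$. If $Z$ has density $q(\cdot|a)$ for some label $a$, then*
$$
\mathbb E\Big[\Big(\sup_{[0,1]}|\Phi|\big/|\Phi(u(Z))|\Big)^c\Big]\le K ,
$$
*where $c$ and $K$ depend only on $r$ and the channel.*

*Proof.* These polynomials form a finite-dimensional space of analytic functions. Normalize so that $\sup|\Phi|=1$. By compactness there are $j_0\ge1$ and $c_0>0$ such that $\max_{0\le j\le j_0}|\Phi^{(j)}|\ge c_0$ everywhere on $[0,1]$, for every such $\Phi$. The derivatives up to order $j_0+1$ are uniformly bounded.

We can thus divide $[0,1]$ into a bounded number of intervals, on each of which one derivative of order at most $j_0$ has modulus at least $c_0/2$. Van der Corput's sublevel estimate gives $\operatorname{Leb}\{|\Phi|\le t\}\le Kt^{1/j_0}$ for $t\le1$. Since $L\le\ell$, the density of $u(Z)$ is bounded for every label, and the lemma follows. ∎

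The next proposition passes from one finite time to the Lyapunov exponents. It does not require the environment to be random.

**Proposition 3.6.** *Assume (H3). Fix any labels and any $k\times k$ stochastic matrix $P$ such that the rows of $P^\tau$ are within total variation distance $1/2$ of each other. For all $N\ge1$ and $0<s\le c$,*
$$
\sum_x\mathbb E_x\big[|\operatorname{tr}A_N|^s;\ X_N=x\big]\le k^{r+1}\exp\big\{N(s\Sigma_r+K\tau^2s^2)\big\},
$$
*where $c$ and $K$ depend only on $r$ and the channel.*

*Proof.* The matrix $A_n$ is an analytic function of the variables $u_t=u(Z_t)$, $t<n$. Suppose it vanishes identically on $[0,1]^n$ for some $n$. Repeating the variables periodically then shows that $A_N$ is nilpotent, and there is nothing to prove. Otherwise $f=\log\|A_n\|$ is integrable, since $\|A_n\|^2$ is a nonzero analytic function.

Given the hidden path $X$, the $u_t$ are independent. Let $f_t^*$ be the supremum of $f$ over $u_t\in[0,1]$, with the other variables fixed. Lemma 3.5, applied to $\|A_n\|^2$, bounds the conditional expectation of $e^{c(f_t^*-f)}$ by $K$, whatever the label at time $t$. This has two consequences.

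First, by Jensen's inequality, the increments of the Doob martingale of $f$ given $X$ have uniformly bounded conditional exponential moments. For small $s$ we therefore have
$$
\mathbb E\big[e^{sf}\mid X\big]\le\exp\{s\,\mathbb E[f\mid X]+Ks^2n\}.
$$

Second, changing one label in the sequence $(a(X_t))$ changes $\mathbb E[f\mid X]$ by at most $K$. Two copies of the chain, with any initial states, can be coupled so that they disagree at most $2\tau$ times on average. Hence the Doob martingale of $\mathbb E[f\mid X]$ along the chain has increments bounded by $K\tau$, and $|\mathbb E_xf-\mathbb E_\pi f|\le K\tau$. The Azuma–Hoeffding bound now gives
$$
\mathbb E_x\|A_n\|^s\le\exp\{s\,\mathbb E_\pi\log\|A_n\|+K\tau s+K\tau^2s^2n\}. \tag{3.15}
$$

Take any $\rho>\exp(s\Sigma_r+K\tau^2s^2)$. For a row vector $v\in\wedge^r\mathbb R^k$ put
$$
V_x(v)=\sum_{n\ge0}\rho^{-n}\,\mathbb E_x\|vA_n\|^s .
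$$
By (2.1) and (3.15), the series converges uniformly on bounded sets. So $V_x$ is continuous and homogeneous of degree $s$, and $V_x(v)\ge\|v\|^s$. The Markov property gives
$$
\mathbb E_xV_{X_N}(vA_N)\le\rho^NV_x(v). \tag{3.16}
$$

Let $D=\binom kr$. As in Auerbach's lemma, choose $v_1,\dots,v_D$ in the compact set $\{V_x\le1\}$ so as to maximize $|\det(v_1,\dots,v_D)|$. These vectors form a basis. By Cramer's rule and maximality, the dual basis satisfies $|v_i^*(v)|^s\le V_x(v)$ for every $v$. We may assume $s\le1$, so that
$$
|\operatorname{tr}A_N|^s\le\sum_i|v_i^*(v_iA_N)|^s\le\sum_iV_x(v_iA_N).
$$
On the event $X_N=x$ we can replace $V_x$ by $V_{X_N}$. Take expectations, use (3.16), and sum over $x$. The result is at most $kD\rho^N$. Letting $\rho$ decrease finishes the proof. ∎

We now show that the trace is large. We use the inequality of Carbery and Wright (2001, Theorem 8): for a nonzero polynomial $\Phi$ of degree at most $\Delta$ in a log-concave random vector of any dimension,
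$$
\mathbb P\big(|\Phi|\le t\,(\mathbb E\Phi^2)^{1/2}\big)\le K\Delta\,t^{1/\Delta}\qquad(t>0), \tag{3.17}
$$
with a universal constant $K$. Set
$$
m=\lfloor\sqrt{\log k}\rfloor,\qquad N=m\lceil(\log k)^5/m\rceil .
$$

**Proposition 3.7.** *Assume (H1)–(H2). For every $\varepsilon>0$, whp,*
$$
\sum_x\mathbb P_x\big(X_N=x,\ |\operatorname{tr}A_N|\ge e^{rN(F-7\varepsilon)}\big)\ge\tfrac14 .
$$

*Proof.* We view the trace as a polynomial of low degree in the weights of a sparse set of states. We then exhibit many orthogonal components of this polynomial in which no cancellation occurs.

*Step 1: marks.* Mark each state independently with probability $\delta=e^{-\sqrt m}$. By a *cycle* we mean a closed path with no other repeated state. Put $K_0=2\log(4d)$. Let $\mathcal D$ be the event that, for every $j$, each open cycle of length $j$ has at most $K_0j/\sqrt m$ marked states.

The expected number of open cycles of length $j$ is at most $d^j$. An integer $v>K_0j/\sqrt m$ satisfies $\delta^v\le\delta^{1/2}e^{-K_0j/2}$. Hence
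$$
\mathbb P(\mathcal D^c)\le\sum_{j\ge1}(2d)^j\delta^{1/2}e^{-K_0j/2}=\delta^{1/2}\to0 .
$$

The trace of $A_N$ is the sum of the principal $r\times r$ minors of $M_N$. Each term in its expansion is a product of the weights of $r$ open paths of length $N$, whose endpoints are a permutation of their starting points. The term carries the sign of that permutation. These paths concatenate into closed paths of total length $rN$, whose steps decompose into cycles. On $\mathcal D$, the trace therefore has degree at most
$$
\Delta=\lceil K_0rN/\sqrt m\rceil
$$
in the weights of the marked states. Note that $\Delta\log N=o(N)$.

*Step 2: the hidden path.* By Corollary 3.3, whp
$$
\sum_x\mathbb P_x(X_N=x)=\operatorname{tr}P^N\ge\tfrac12.
$$
By Markov's inequality it suffices to prove that
$$
\mathbb E\Big[\mathbf 1_{\mathcal D}\sum_x\mathbb P_x\big(X_N=x,\ |\operatorname{tr}A_N|<e^{rN(F-7\varepsilon)}\big)\Big]\to0 . \tag{3.18}
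$$
Hidden paths with at least two collisions contribute at most $k(N^2/k)^2=o(1)$. A closed path with exactly one collision runs around a cycle. Those that run around it more than once contribute at most $Nw_+^{N/2}=o(1)$, since $w_+^2\le\mu_2<1$.

The remaining hidden paths are cycles of length $N$, and their total mass is at most one. We condition on such a cycle $X$ and show that the event in (3.18) has probability $o(1)$.

Under this conditioning, $Z_0,\dots,Z_{N-1}$ are independent with law $Q$. The marks, the unused slots of $X$, and all variables at states outside $X$ keep their original laws, independently of the observations.

Let $W'(x)$ be an independent copy of $W$ if $x$ is marked, and let $W'(x)=W(x)$ otherwise. We select paths using $W'$, so that the actual weights of the marked states remain free.

*Step 3: patterns.* By (3.1) we can fix $s<s_*$ such that
$$
\kappa:=\kappa(s)>0,\qquad\varphi'(s)+\kappa/2\ge F-\varepsilon .
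$$
Fix $0<\varepsilon'<\min(\varepsilon,\kappa/5)$, and divide $[0,N)$ into blocks of length $m$.

A *pattern* on a block assigns to each time $t$ a weight vector $W^{(t)}$, an index $j_t$ and a label $a_t$. Its weight is $w=\prod_tW^{(t)}_{j_t}L(Z_t,a_t)$. Let $\mathfrak m$ be the product, over the times in the block, of the law of $W$, counting measure on the indices, and the uniform law on the labels. Given the observations,
$$
\frac{w^s\,d\mathfrak m}{\prod_t\mu_sG_s(Z_t)}
$$
is a probability measure. When the observations are random as well, $\log w$ is under this measure a sum of independent, identically distributed terms with mean $\varphi'(s)$.

Call block $i$ *typical* if the denominator above is at least $e^{m(\varphi(s)-\varepsilon')}$, and the set
$$
\mathcal G_i=\{|\log w-m\varphi'(s)|\le\varepsilon'm\}
$$
has probability at least $1/2$ under this measure. By the law of large numbers, a given block is typical with probability tending to one. For a typical block,
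$$
\mathfrak m(\mathcal G_i)\ge\tfrac12e^{m(\kappa-3\varepsilon')},
$$
and every pattern in $\mathcal G_i$ has weight at least $w_i:=e^{m(\varphi'(s)-\varepsilon')}$. For any other block, let $\mathcal G_i$ consist of all patterns, and put $w_i=w_-^m\prod_t\min_aL(Z_t,a)$.

Define $\nu_i=\delta\,\mathfrak m(\mathcal G_i)$ and $\nu=\prod_i\nu_i$. For large $k$, every $\nu_i$ is at least $2$, and typical blocks satisfy $w_i\nu_i^{1/2}\ge e^{m(F-4\varepsilon)}$.

By (H2), the block averages of $\log\min_aL(Z_t,a)$ are uniformly integrable. The sum of $|\log w_i|$ over the blocks that are not typical therefore has expectation $o(N)$. Since $F\le0$, whp
$$
\nu^{1/2}\prod_iw_i\ge e^{N(F-5\varepsilon)}. \tag{3.19}
$$
We now fix the observations. The estimates in the next step are uniform in them.

*Step 4: many cycles.* Consider cycles of length $N$ with a specified starting point. Such a cycle is *good* if it is open, avoids $X$, has a marked state at the start of every block, and has its pattern on block $i$ in $\mathcal G_i$ for every $i$. Patterns are computed with $W'$. The number $\mathcal N$ of good cycles has mean $(1+o(1))\nu$.

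Condition on a given cycle $\alpha$ being good. The expected number of good cycles disjoint from it is at most $\nu$. A cycle that meets $\alpha$ is either one of its $N$ rotations, or it enters $\alpha$ some number $v\ge1$ of times by steps not belonging to $\alpha$.

In the second case it follows $v$ arcs of $\alpha$, some of which may be single states. Their times and locations can be chosen in at most $N^{3v}$ ways. Each entry costs a factor $1/k$. For each state outside $\alpha$, the at most $k$ choices are compensated by the probability $1/k$ that the step into it is open. Summing over indices and averaging over marks, weights and labels, the blocks contribute as follows:

- a block wholly outside the arcs contributes $\nu_i$;
- a block whose steps all belong to $\alpha$ contributes at most $1\le\nu_i$;
- each of the at most $2v$ remaining blocks contributes at most $d^m\le d^m\nu_i$.

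The expected number of good cycles meeting $\alpha$ is thus at most
$$
N+\nu\sum_{v\ge1}\big(N^3d^{2m}/k\big)^v=o(\nu),
$$
where we used $\nu\ge2^{N/m}$. It follows that $\mathcal N/\nu\to1$ in probability, and that the expected number of intersecting pairs is $o(\nu^2)$.

Call an $r$-tuple of good cycles *isolated* if the cycles are disjoint and admit no shortcut. A shortcut is an open path of length at most $m$ that starts and ends on their union, and whose first step is not one of their steps. Given a disjoint good tuple, explore forward from its unused slots to depth $m$. The probability of meeting the tuple or $X$ is $O(N^2d^m/k)=o(1)$. Hence whp there are at least $\nu^r/2$ isolated tuples.

*Step 5: orthogonal components.* Condition on everything except the weights $W(x)$ of the marked states outside $X$. These are independent copies of $W$, so their joint law is log-concave. Write $\mathbb E'$ for the expectation over them, and put $\Phi=\operatorname{tr}A_N$. Assume that $\mathcal D$, (3.19) and the conclusion of Step 4 hold.

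For an isolated tuple, let $S$ be the set of its $rN/m$ states at the starts of blocks. Let $j(x)$ be the index used by the tuple at $x$, and put
$$
\chi_S=\prod_{x\in S}\big(W_{j(x)}(x)-\mathbb EW_{j(x)}\big).
$$
A term of $\Phi$ is orthogonal to $\chi_S$ unless its closed paths visit every state of $S$.

Since there are no shortcuts, consecutive visits to $S$ are at least $m$ steps apart. Equality holds only when the path follows one of the cycles of the tuple. The total length available is $rN=m|S|$. So the closed paths of a contributing term are exactly the $r$ cycles of the tuple, each traversed once.

The permutation of such a term is therefore the identity, and its paths are rotations of the cycles. Each of these terms has a positive inner product with $\chi_S$. We keep only the unrotated one. In its inner product, the weight at a state of $S$ is replaced by $\operatorname{Var}W_j$, and the weight at any other marked state by $\mathbb EW_j$. These numbers are bounded below by (H1), and the tuple has at most $\Delta$ marked states. Thus
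$$
\mathbb E'[\Phi\chi_S]\ge c^\Delta\Big(\prod_iw_i\Big)^r .
$$

The same length argument shows that $S$ determines the tuple up to order and rotations. So there are at least $\nu^r/(2\,r!\,N^r)$ different sets $S$. The corresponding functions $\chi_S$ are orthogonal and have norm at most one. Bessel's inequality and (3.19) give, for large $k$,
$$
(\mathbb E'\Phi^2)^{1/2}\ge e^{rN(F-6\varepsilon)}.
$$
Apply (3.17) with $t=N^{-2\Delta}=e^{-o(N)}$. The conditional probability that $|\Phi|<e^{rN(F-7\varepsilon)}$ is at most $K\Delta/N^2=o(1)$. This proves (3.18). ∎

*Proof of Theorem 2.2.* By Corollary 3.3, Proposition 3.6 applies whp with $\tau=O(\log k)$. Take $s=(\log k)^{-3}$ there, and combine it with Proposition 3.7. Whp,
$$
\Sigma_r\ge r(F-7\varepsilon)-K\tau^2s-\frac{\log(4k^{r+1})}{sN}=r(F-7\varepsilon)-o(1).
$$
For $2\le j\le r$ we have $\Sigma_r\le(j-1)\lambda_1+(r-j+1)\lambda_j$, and $\lambda_1\le\log\ell$. Hence whp
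$$
\lambda_j\ge\frac{r(F-8\varepsilon)-(j-1)\log\ell}{r-j+1}.
$$
Here $r$ can be any large constant and $\varepsilon$ any small one. Together with $\lambda_j\le\lambda_2$ and Theorem 2.1, this proves the result. ∎

*Proof of Corollary 2.3.* Fix an environment as in Corollary 3.3 and put $S_n(x)=(M_n\vec1)_x$. This is the density of the first $n$ observations under $\mathbb P_x$, relative to $Q^{\otimes n}$. Thus $\mathbb E_\pi[S_n(x)/S_n(X_0)]=1$. By the Borel–Cantelli lemma, almost surely $S_n(x)\le n^2S_n(X_0)$ for large $n$.

Conversely, for some $n_0$, every row of $M_{n_0}$ is positive on the recurrent class, and row $X_0$ is supported on that class. So $S_n(x)\ge c'S_n(X_0)$ for all $n\ge n_0$, with a random $c'>0$. All row sums therefore grow at the same exponential rate, which is $\lambda_1$.

By (3.12) and the identity $v\wedge v'=(v-v')\wedge v'$, the distance $\operatorname{TV}(\nu_x^{[n]},\nu_{x'}^{[n]})$ is comparable to
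$$
\frac{\|M_n(x,\cdot)\wedge M_n(x',\cdot)\|}{S_n(x)S_n(x')},
$$
with constants depending only on $k$. Maximizing over $x,x'$ and using (2.1) gives $\gamma_k=\lambda_1-\lambda_2$. The other assertions follow from Theorems 2.1 and 2.2 and the properties of $F$ listed at the start of this section. ∎

## 4. Binary labels observed through noise

Take $d=2$ and $W=(U,1-U)$, with $U$ uniform on $[1/3,2/3]$. Then $\mu_2=14/27>w_+^2=4/9$, so (H1) holds. Also $0<H<\log2$. Write the two labels as $\pm1$, and let
$$
Z_t=\beta\,a(X_t)+\zeta_t,
$$
where the $\zeta_t$ are independent standard Gaussian variables and $\beta\ge0$.

In this case $L(z,a)=1+a\tanh(\beta z)$, and (H2) holds. For $\beta>0$, hypothesis (H3) holds with $u(z)=(1+\tanh\beta z)/2$. The density of $u(Z)$ is bounded because $\bar q(z)\cosh^2(\beta z)$ is bounded. For $\beta=0$ the function $L$ is constant, and (H3) is immediate.

With $\zeta$ standard Gaussian, a direct computation gives
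$$
\varphi_\beta(s)=\log\big(2\,\mathbb EU^s\big)+\mathbb E\big[\log\cosh\big(s(\beta^2+\beta\zeta)\big)-s\log\cosh(\beta^2+\beta\zeta)\big]
$$
and
$$
I(\beta)=\beta^2-\mathbb E\log\cosh(\beta^2+\beta\zeta).
$$
The mutual information $I(\beta)$ increases continuously and strictly from $0$ to $\log2$. Let $\beta_c$ be the solution of $I(\beta_c)=H$, and let $V=\varphi_{\beta_c}''(1)>0$.

**Theorem 4.1.** *For every $\beta\ge0$, the rate of loss of memory $\gamma_k$ converges in probability to*
$$
\gamma(\beta)=(I(\beta)-H)^+-\min_{0<s\le2}\varphi_\beta(s)/s .
$$
*We have $\gamma(0)=\frac12\log\frac{27}{14}$, and $\beta_c$ is the only zero of $\gamma$. Moreover,*
$$
\gamma(\beta)\sim\frac{(H-I(\beta))^2}{2V}\quad\text{as }\beta\uparrow\beta_c,\qquad\gamma(\beta)\sim I(\beta)-H\quad\text{as }\beta\downarrow\beta_c .
$$

*Proof.* The convergence and the location of the zero follow from Corollary 2.3. At $\beta=0$ we have $\varphi_0(s)=\log\mu_s$. By (3.2) with $v=2$, the minimum is attained at $s=2$, which gives $\gamma(0)$.

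The function $\varphi_\beta(s)/s$ is smooth in $(s,\beta)$. At $s=1$ it vanishes, its first derivative in $s$ is $I(\beta)-H$, and its second derivative tends to $V$ as $\beta\to\beta_c$. The implicit function theorem and Taylor's formula give
$$
F=-(1+o(1))\frac{(I(\beta)-H)^2}{2V},
$$
and both asymptotic relations follow. ∎

The hidden chain in this example does not depend on $\beta$. Its positive transition probabilities are at least $1/3$, and by Corollary 3.3 its spectral gap is whp bounded away from zero. Nevertheless $\gamma_k\to0$ at $\beta_c$. Hence there is no positive lower bound on the rate of loss of memory that depends only on the channel, the out-degree, and lower bounds for the positive transition probabilities and the spectral gap.

*Remark.* Suppose instead that each label is flipped with probability $\epsilon\in(0,1/2)$, the type of noise studied by Collet and Leonardi (2014). Then
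$$
\Lambda(s)=(s-1)\log2+\log\big(\epsilon^s+(1-\epsilon)^s\big),
$$
and Corollary 2.3 shows that the filter forgets asymptotically at rate at least $\gamma$. Hypothesis (H3) fails for this channel, and we do not know whether the rate is exactly $\gamma$. Hypothesis (H3) does hold if the flip probability is drawn uniformly at each time from a compact interval in $(0,1/2)$, however short, and is revealed to the observer. The formula is then exact, with $\Lambda$ and $I$ averaged over that interval.
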